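\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\H{\mathcal{H}}
\def\W{\mathcal{W}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\QQ{\mathcal{Q}}
\def\CC{\mathcal{C}}
\def\G{\Gamma}
\def\Im{\mathrm{Im}}
\def\Re{\mathrm{Re}}
\def\sgn{\mathrm{sgn}}

\begin{document}
\title[Algebraic relations among values at real quadratics]{Algebraic relations among the values of modular functions at real quadratics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko's computations suggest that the values of the modular $j$ invariant at real quadratic irrationalities are transcendental. Kaneko and Shigeki conjectured that they are real only when a symmetry forces it. We prove the analogous statements, and the algebraic independence of all the values, for the Hauptmodul $1/(j-t)$ with $t$ outside a countable set. More generally, for all but countably many Hecke orbits, we determine every algebraic relation among the values of the modular functions with poles in the orbit. The questions for $j$ itself remain open. At each real quadratic irrationality we prove the Kaneko--Shigeki criterion for all but an explicitly bounded number of the powers of $j$.
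\end{abstract}

\maketitle

\section{Introduction}

Let $\G=\mathrm{PSL}(2,\Z)$ act on the upper half-plane $\H$ and let $j=q^{-1}+744+\cdots$ be Klein's invariant. By a modular function we mean a rational function of $j$. At imaginary quadratic points $j$ takes algebraic values, which are described by the theory of complex multiplication. At a real quadratic irrationality $w$, Kaneko \cite{kaneko} and Duke, Imamoglu and T\'oth \cite{DIT} introduced the values
$$
f(w):=\int_{C_w}f(z)\,ds,\qquad f^{nor}(w):=\frac{f(w)}{\ell(w)},
$$
where $C_w$ is the closed geodesic attached to $w$ and $\ell(w)$ is its length. If $f$ has a pole on $C_w$ we take the principal value defined in Section~\ref{prelim}.

Write $w'$ for the conjugate of $w$, and $v\sim w$ if $v\in\G w\cup\G w'$. The value $f(w)$ depends only on the class of $w$ for this relation, and we denote the set of classes by $\W$. If $f\in\R(j)$, then $f(-w)=\overline{f(w)}$.

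A good deal is known about the size of these numbers. Bengoechea and Imamoglu \cite{BI} obtained the bound $\Re(j^{nor}(w))\leq 744$, and with Herrero \cite{BHI} they showed that the real part is smallest at the golden ratio. Matsusaka \cite{Mat1} proved that the values concentrate at $720$ when the geodesics are ordered by length.

The problem that Kaneko placed above all others concerns their arithmetic nature. His experiments indicated that $j^{nor}(w)$ is not algebraic, and he found no way to make it algebraic by using $\pi$ and $\ell(w)$. Kaneko and Shigeki then proposed a criterion for the value to be real (see \cite[Conjecture~1.2]{Mat1}). The first statement below is the natural strongest form of Kaneko's observation, and it implies the second.

\begin{conjecture}\label{conj}\
\begin{enumerate}
\item The numbers $j^{nor}(w)$, $w\in\W$, are algebraically independent over $\Q$.
\item {\rm (Kaneko--Shigeki)} $j^{nor}(w)$ is real if and only if $w\sim-w$.
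\end{enumerate}
\end{conjecture}

Up to a change $f\mapsto af+b$, the generators of the field of modular functions are $j$ and the functions
$$
f_t:=\frac1{j-t},\qquad t\in\C .
$$
We prove the analogue of Conjecture~\ref{conj} for all but countably many of them. Let $k_0$ be the countable field generated by $\overline{\Q}$, $\pi$ and all the lengths $\ell(w)$.

\begin{thm}\label{thm1}
For all $t\in\C$ outside a countable set the following hold.
\begin{enumerate}
\item The numbers $f_t^{nor}(w)$, $w\in\W$, are algebraically independent over $k_0(t)$.
\item If $t$ is real, then $f_t^{nor}(w)$ is real if and only if $w\sim -w$.
\end{enumerate}
Moreover, if $w_1,\ldots,w_r\in\W$ are distinct and $P\neq0$ is a complex polynomial, then $P(f_t(w_1),\ldots,f_t(w_r))=0$ for only finitely many $t\in\C$.
\end{thm}

Relations do appear when several functions are considered together. For a prime $p$ let $H_p$ consist of the maps $z\mapsto pz$ and $z\mapsto (z+a)/p$ with $0\leq a<p$, and put $T_pf=\sum_{h\in H_p}f\circ h$. Then
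\begin{equation}\label{hecke}
(T_pf)^{nor}(w)=\sum_{h\in H_p}f^{nor}(hw).
\end{equation}
Our second result says that in general there is nothing else. By the Hecke orbit of $\tau$ we mean its orbit under $G=\mathrm{PGL}^+(2,\Q)$.

\begin{thm}\label{thm2}
Let $\tau\in\H$ and let $k\subset\C$ be the algebraic closure of $\Q(j(\tau))$. Let $\M$ be the space of all $f\in k(j)$ which vanish at the cusp and have all their poles in $G\tau$. If $\tau$ lies outside countably many Hecke orbits, then the ideal of polynomial relations over $k$ among the numbers
$$
f^{nor}(w),\qquad f\in\M,\ w\in\W,
$$
is generated by linearity in $f$ and by the relations \eqref{hecke}.
\end{thm}

The cusps also form a Hecke orbit. Let $j_0=1$, and for $m\geq1$ let $j_m=q^{-m}+O(q)$ be the usual polynomials in $j$. The span of $j_1,j_2,\ldots$ is a free module over the Hecke algebra, generated by $j_1=j-744$. The statement of Theorem~\ref{thm2} for this span is therefore exactly part (1) of Conjecture~\ref{conj}.

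We do not prove that case. The exceptional sets in Theorems~\ref{thm1} and~\ref{thm2} are not explicit, and we do not show that any single $j^{nor}(w)$ is irrational. Exceptions really occur: by Proposition~\ref{sharp}, the Kaneko--Shigeki criterion fails for a dense set of large real $t$, although $-t-t^2f_t$ tends to $j$ as $t\to\infty$.

For the powers of $j$ we can control linear relations effectively. Let $s(w)$ be the number of $v\in\G w$ with $v>0>v'$. This is the sum of the partial quotients in the shortest even period of the regular continued fraction of $w$.

\begin{thm}\label{thm3}\
\begin{enumerate}
\item Let $w_1,\ldots,w_r\in\W$ be distinct and let $c_1,\ldots,c_r$ be real and not all zero. Then $\sum_i c_i\,(j^m)(w_i)=0$ for fewer than $2\sum_i s(w_i)$ integers $m\geq0$.
\item If $w\not\sim-w$, then $(j^m)(w)$ is real for fewer than $2s(w)$ integers $m\geq 0$.
\end{enumerate}
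\end{thm}

In particular, if $j_m^{nor}(v)=j_m^{nor}(w)$ for all $m<2s(v)+2s(w)$, then $v\sim w$.

Theorems~\ref{thm1} and~\ref{thm2} come from Theorem~\ref{main-thm}, a statement about the generating series
$$
F_w(\tau)=\sum_{m\geq0}j_m(w)q^m,\qquad q=e^{2\pi i\tau}.
$$
Duke, Imamoglu and T\'oth \cite{DIT1,DIT} showed that $F_w$ is a modular integral of weight $2$ with a rational period function. Modular forms satisfy algebraic differential equations. The following case of Theorem~\ref{main-thm} shows that these integrals satisfy none.

\begin{coro}\label{coro-intro}
The series $F_w$, $w\in\W$, and all their derivatives are algebraically independent over $\C(\tau,E_2,E_4,E_6)$.
\end{coro}

The closest earlier independence results that we know are those of Mahler \cite{mahler} for automorphic functions and of Matthes \cite{matthes} for iterated primitives of meromorphic quasimodular forms. The functions treated there satisfy algebraic differential equations. Our passage from algebraic to linear relations is the argument of Ostrowski \cite{ostrowski}, in the form used for difference equations by Hardouin and Singer \cite{HS}. We exclude linear relations by following the poles of the period functions, which is also the basis of their classification by Choie and Zagier \cite{CZ}.

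Section~\ref{prelim} expresses the values of modular functions through $F_w$. Section~\ref{technical} contains three algebraic lemmas. In Section~\ref{main} we prove Theorem~\ref{main-thm} and then the results stated above.

\section{Preliminaries}\label{prelim}

Let $\QQ$ be the set of real quadratic irrationalities. For $g\in G$ write $(F|g)(\tau)=g'(\tau)F(g\tau)$. For $w\in\QQ$ put
$$
k_w(z)=\frac1{z-w}-\frac1{z-w'},\qquad \delta_w=\sgn(w-w'),\qquad e_w=\mathbf 1_{\G w}+\mathbf 1_{\G w'} .
$$
Comparing residues gives $k_{gw}|g=k_w$.

We have $\delta_{gw}\neq\delta_w$ exactly when $g^{-1}\infty$ lies between $w$ and $w'$. For fixed $g$ this happens for only finitely many $w$ of a given discriminant $D$. Indeed, if $m/n$ lies between the roots of the form $Q=[a,b,c]$, then $aQ(m,n)<0$, and the identity $Dn^2=(2am+bn)^2-4aQ(m,n)$ bounds $a$ and $b$.

Let $S_w$ be the geodesic in $\H$ oriented from $w$ to $w'$, so that $ds=k_w(z)dz$ on $S_w$. Let $A_w$ be the generator of the stabilizer of $w$ in $\G$ that moves points in this direction. Then
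$$
f(w)=\int_{z_0}^{A_wz_0}f(z)k_w(z)\,dz,
$$
where the path runs along $S_w$ and $z_0$ is not a pole of $f$. If the path meets poles, we take the mean of two integrals: in one the path is indented to the left at every pole, and in the other to the right. With this convention $f^{nor}(w)$ is the mean value of $f$ along $S_w$. For $h\in G$, the mean value of $f\circ h$ along $S_w$ is that of $f$ along $S_{hw}$, which proves \eqref{hecke}.

We use the kernel of Asai, Kaneko and Ninomiya \cite{AKN},
\begin{equation}\label{kernel}
E(z,\tau)=\frac1{2\pi i}\,\frac{j'(\tau)}{j(z)-j(\tau)}=\sum_{m\geq0}j_m(z)q^m ,
\end{equation}
where the expansion holds for $z$ in a compact set and $\Im(\tau)$ large.

Let $\chi_v$ be $1$ in the open half-disc bounded by $S_v$, $1/2$ on $S_v$, and $0$ elsewhere. If $v$ is a root of $[a,b,c]$, this half-disc has centre $-b/2a$ and radius $\sqrt D/2|a|$. So only finitely many of the $\chi_v$ with $v\in\G w$ are nonzero on a given compact set, and all vanish above height $\sqrt D/2$. For $\tau_0\in\H$ define the rational function
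$$
R_{w,\tau_0}=\sum_{v\in\G w}\delta_v\,\chi_v(\tau_0)\,k_v .
$$
Part (i) of the next lemma is due to Duke, Imamoglu and T\'oth (see \cite{DIT1,DIT2}), and the same correction by half-discs is used by Matsusaka \cite{Mat2}. We give a proof that also covers part (ii).

\begin{lemma}\label{lemF}
The series $F_w$ defines a holomorphic function on $\H$ with the following properties.
\begin{enumerate}[(i)]
\item For $\gamma\in\G$ we have $F_w|\gamma-F_w=\frac12\sum_{v\in\G w}(\delta_v-\delta_{\gamma v})k_v$.
\item For $\tau_0\in\H$ and $n\geq0$, the value at $w$ of the modular function $z\mapsto(\partial_\tau^nE)(z,\tau_0)$ is $(F_w+R_{w,\tau_0})^{(n)}(\tau_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(\tau)$ be the value at $w$ of $z\mapsto E(z,\tau)$, and put
$$
F=\Phi-\sum_{v\in\G w}\delta_v\chi_vk_v .
$$
By \eqref{kernel}, $F=F_w$ for $\Im(\tau)$ large. The function
\begin{equation}\label{left}
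\lambda_v=\delta_v\chi_v+\tfrac12(1-\delta_v)
\end{equation}
is $1$ to the left of $S_v$, $1/2$ on $S_v$, and $0$ to the right.

Fix $\tau_0$, choose $z_0\in S_w$ outside $\G\tau_0$, and let $\sigma$ be the arc from $z_0$ to $A_wz_0$. Let $\Lambda$ be the finite set of $\gamma\in\G$ with $\gamma\tau_0\in\sigma$. The map $\gamma\mapsto\gamma^{-1}w$ is a bijection from $\Lambda$ to $X=\{v\in\G w:\tau_0\in S_v\}$. The divisor of $j(z)-j(\tau)$ on $\H\times\H$ is the sum of the graphs $z=\gamma\tau$, each taken once. Hence
$$
E(z,\tau)-\frac1{2\pi i}\sum_{\gamma\in\Lambda}\frac{\gamma'(\tau)}{z-\gamma\tau}
$$
is holomorphic near $\sigma\times\{\tau_0\}$.

Let $\Psi^l(\tau)$ and $\Psi^r(\tau)$ be the integrals of $E(z,\tau)k_w(z)dz$ along $\sigma$, with fixed small indentations to the left and to the right at the points $\gamma\tau_0$. Both are holomorphic near $\tau_0$. Moving the path from left to right across the pole $\gamma\tau$ adds $\gamma'(\tau)k_w(\gamma\tau)=k_{\gamma^{-1}w}(\tau)$. So near $\tau_0$,
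$$
\Phi=\Psi^l+\sum_{v\in X}\lambda_vk_v,\qquad \Psi^r=\Psi^l+\sum_{v\in X}k_v .
$$
For $v\notin X$ the function $\chi_v$ is constant near $\tau_0$. With \eqref{left} we obtain
$$
F+R_{w,\tau_0}=\tfrac12(\Psi^l+\Psi^r)\quad\text{near }\tau_0 .
$$
Thus $F$ is holomorphic on $\H$, and differentiating under the integral sign gives (ii).

Finally, $\Phi|\gamma=\Phi$ and $\lambda_{\gamma v}(\gamma\tau)=\lambda_v(\tau)$. By \eqref{left} the second identity reads
$$
\delta_{\gamma v}\chi_{\gamma v}(\gamma\tau)=\delta_v\chi_v(\tau)+\tfrac12(\delta_{\gamma v}-\delta_v).
$$
Inserting this in the definition of $F$ gives (i).
\end{proof}

For Theorem~\ref{thm3} we need a symmetric form of the formula of Bengoechea and Imamoglu \cite[Lemma 2.1]{BI}. Put
\begin{equation}\label{K}
K_w(u)=\sum_{x>0>x'}e_w(x)\,\frac{x+x^{-1}}{u+i(x-x^{-1})} .
\end{equation}
The map $x\mapsto-1/x'$ preserves the condition $x>0>x'$ and exchanges $\G w$ and $\G w'$. So this sum has at most $2s(w)$ nonzero terms.

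\begin{lemma}\label{lemarc}
If $f$ is a polynomial in $j$, then
$$
f(w)=\int_{\pi/3}^{\pi/2}f(e^{i\alpha})\,K_w(2\sin\alpha)\,d\alpha .
$$
\end{lemma}

\begin{proof}
Let $\rho=e^{\pi i/3}$ and $Sz=-1/z$. The constant term of $j_mF_w$ is $j_m(w)$, so $f(w)=\int_{\rho^2}^{\rho}fF_w\,dz$. Since $S$ reverses the arc between $\rho$ and $\rho^2$,
$$
2f(w)=\int_\rho^{\rho^2}f\cdot(F_w|S-F_w)\,dz .
$$
By Lemma~\ref{lemF} (i),
$$
(F_w|S-F_w)(z)=\sum_{xx'<0}\frac{\sgn(x)e_w(x)}{z-x}
=\sum_{x>0>x'}e_w(x)\Big(\frac1{z-x}-\frac1{z+x^{-1}}\Big).
$$
For $z=e^{i\alpha}$ this gives $(F_w|S-F_w)\,dz=K_w(2\sin\alpha)\,d\alpha$. The integrand is invariant under $\alpha\mapsto\pi-\alpha$, and the lemma follows.
\end{proof}

\section{Technical lemmas}\label{technical}

\subsection{Hecke translates}
The map $g\mapsto\Z^2g$ identifies $\G\backslash G$ with the homothety classes of lattices in $\Q^2$. By localization, a coset is then a family $(g_p)_p$, where $g_p$ is a vertex of a rooted $(p+1)$-regular tree and is the root for almost all $p$ (see \cite[Chapter II]{serre}). The cosets of $hg$, $h\in H_p$, are obtained by replacing $g_p$ by each of its neighbours. The depth of a coset is the sum over $p$ of the distances from $g_p$ to the root.

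In each tree we mark one child of every vertex. Let $\B\subset G$ be a set of representatives for the cosets that have no marked component. We take $1\in\B$.

\begin{lemma}\label{lemhecke}\
\begin{enumerate}[(i)]
\item The set $\B$ generates $\Z[\G\backslash G]$ under the operators $T_p:g\mapsto\sum_{h\in H_p}hg$.
\item The functions $x\mapsto e_w(bx)$ on $\QQ$, for $w\in\W$ and $b\in\B$, are linearly independent over every field of characteristic zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on the depth plus the number of marked components. Suppose that $g_p$ is marked, and let $g^-$ be obtained by replacing $g_p$ by its parent. Then $g$ is one term of $T_pg^-$. The induction hypothesis applies to $g^-$ and to all the other terms.

(ii) The functions take integer values, so it is enough to work over $\C$. Let $N$ be the space of $\G$-invariant functions on $\QQ$ supported on finitely many orbits. The $e_w$ lie in $N$ and have disjoint supports. So it suffices to show that a finite relation
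\begin{equation}\label{rel}
\sum_{c\in\B}\theta_c(cx)=0\quad\text{for all }x\in\QQ,\qquad\theta_c\in N,
\end{equation}
forces every $\theta_c$ to vanish.

For $g\in G$ let $(P_g\theta)(x)$ be the mean of $\theta(hx)$ over $h\in\G\backslash\G g\G$. Write $P_{p,d}$ for this operator when $gz=p^dz$. These normalized Hecke operators preserve $N$ and commute. Moreover $P_{ca^{-1}}=\prod_pP_{p,d(c_p,a_p)}$, where $d(\cdot,\cdot)$ is the distance in the tree. Replace $x$ in \eqref{rel} by $a^{-1}\gamma x$ and average over $\gamma\in\G$ modulo a small enough normal subgroup of finite index. This gives
\begin{equation}\label{avg}
\sum_{c\in\B}\Big(\prod_pP_{p,d(c_p,a_p)}\Big)\theta_c=0\qquad\text{for every }a\in G.
\end{equation}

Suppose that some $\theta_b\neq0$, and take such a $b$ of maximal depth. Let $\Sigma$ be the set of primes for which $b_p$ is not the root. For $p\in\Sigma$ let $b_p^*$ be the marked sibling of $b_p$. Take the alternating sum of \eqref{avg} over the cosets $a$ with $a_p\in\{b_p,b_p^*\}$ for $p\in\Sigma$ and $a_p=b_p$ otherwise. The operator applied to $\theta_c$ becomes
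$$
\prod_{p\in\Sigma}\big(P_{p,d(c_p,b_p)}-P_{p,d(c_p,b^*_p)}\big)\prod_{p\notin\Sigma}P_{p,d(c_p,b_p)} .
$$

Let $c\neq b$ and $\theta_c\neq0$. By maximality there is a prime $p$ such that $c_p\neq b_p$ and $c_p$ is no farther from the root than $b_p$. Then $p\in\Sigma$, and $c_p\neq b_p^*$ because $c\in\B$. The paths from $c_p$ to $b_p$ and to $b_p^*$ both pass through their common parent, so the factor at $p$ vanishes. We are left with
$$
\prod_{p\in\Sigma}(1-P_{p,2})\,\theta_b=0 .
$$

It remains to see that $1-P_{p,2}$ is injective on $N$. Suppose that $\theta=P_{p,2}\theta$ and that $|\theta|$ attains its maximum at $x$. Then it also does so at $p^2x$, and hence at every $p^{2n}x$. These numbers have unbounded discriminants, so they lie in infinitely many orbits. Therefore $\theta=0$.
\end{proof}

\subsection{The base field}
Let $\CC$ be the field of meromorphic functions on $\H$ that are invariant under some subgroup of finite index in $\G$, with no condition at the cusps. Put
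$$
L_0=\CC(j',j''),\qquad L=L_0(\tau),\qquad \partial=\frac1{j'}\frac d{d\tau}.
$$
The field $L_0$ contains $E_2$, $E_4$ and $E_6$. The derivation $\partial$ commutes with composition by elements of $\G$. It preserves $\CC$, and it preserves $L_0$ and $L$ because $j'''\in\Q(j,j',j'')$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$ and $u=c\tau+d$ we have
\begin{equation}\label{jet}
j'\circ\gamma=u^2j',\qquad j''\circ\gamma=u^4j''+2cu^3j' ,
\end{equation}
so $L$ is stable under $\G$.

Part (i) of the next lemma is a variant of Mahler's theorem \cite{mahler}. It lets us view the elements of $L$ as rational functions of $\tau$ over $L_0$. Poles at real points are always meant in this algebraic sense. In particular, each element of $L$ has only finitely many of them.

\begin{lemma}\label{lemfield}\
\begin{enumerate}[(i)]
\item The functions $\tau,j',j''$ are algebraically independent over $\CC$.
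\item Let $h\in L$, $\gamma\in\G$ and $x\in\QQ$. If $h$ has no pole at $\gamma x$, then $h\circ\gamma$ has no pole at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $P(\tau,j',j'')=0$, where $P\neq0$ has coefficients invariant under a subgroup $\G'$ of finite index. Choose $\tau_0$ with $j'(\tau_0)\neq0$ at which these coefficients are finite and not all zero. Their values define a complex polynomial $P_0\neq0$. Evaluating the relation at $\gamma\tau_0$ gives
$$
P_0\big(\gamma\tau_0,\ u^2j'(\tau_0),\ u^4j''(\tau_0)+2cu^3j'(\tau_0)\big)=0,\qquad u=c\tau_0+d,
$$
for all $\gamma\in\G'$. By Zariski density this holds for all $\gamma\in\mathrm{SL}(2,\C)$ with $u\neq0$. The triple $(\gamma\tau_0,u,c)$ then runs through $\C\times\C^\times\times\C$. Hence $P_0=0$, a contradiction.

(ii) By \eqref{jet}, composition with $\gamma$ is an isomorphism
$$
\CC[\tau,j',j'',(c\tau-a)^{-1}]\longrightarrow\CC[\tau,j',j'',(c\tau+d)^{-1}] .
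$$
It sends the prime element $\tau-\gamma x$ to a unit times $\tau-x$. It therefore identifies the localizations at these two primes.
\end{proof}

\subsection{Reduction to linear relations}
The following is Ostrowski's argument in our setting.

\begin{lemma}\label{lemost}
Let $\G'\subset\G$ have finite index. Let $y_1,\ldots,y_r$ be meromorphic functions on $\H$ such that $y_i\circ\gamma-y_i\in L$ for all $\gamma\in\G'$. If the $y_i$ are algebraically dependent over $L$, then $\sum_ic_iy_i\in L$ for some $\G'$-invariant $c_i\in\CC$, not all zero.
\end{lemma}

\begin{proof}
Among the nonzero $P\in L[Y_1,\ldots,Y_r]$ with $P(y)=0$, choose one whose leading monomial in the graded lexicographic order is smallest, and make it monic. For $\gamma\in\G'$ put $\beta=y\circ\gamma-y\in L^r$, and let $P^\gamma$ be obtained by composing the coefficients of $P$ with $\gamma$. The polynomial $P^\gamma(Y+\beta)$ vanishes at $y$ and has the same leading term as $P$. By minimality it equals $P$.

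Write $P=P_d+P_{d-1}+\cdots$ in homogeneous parts, where $d\geq1$. Comparing the two highest degrees gives
$$
P_d^\gamma=P_d,\qquad P_{d-1}^\gamma+\sum_i\beta_i\frac{\partial P_d}{\partial Y_i}=P_{d-1}.
$$
It follows that the coefficients of $P_{d-1}+\sum_iy_i\,\partial P_d/\partial Y_i$ are $\G'$-invariant, so they lie in $\CC\subset L$. Now take the coefficient of a monomial that occurs in some $\partial P_d/\partial Y_i$.
\end{proof}

\section{Values of modular functions}\label{main}

We begin with the functional statement. Corollary~\ref{coro-intro} is the case $b=1$.

\begin{theorem}\label{main-thm}
The functions $(F_w|b)^{(n)}$, for $w\in\W$, $b\in\B$ and $n\geq0$, are algebraically independent over $L$.
\end{theorem}

\begin{proof}
These functions are related to
$$
y_{w,b,n}=\partial^n\Big(\frac{F_w|b}{j'}\Big)
$$
by an invertible triangular transformation over $L$. So suppose that finitely many $y_{w,b,n}$ are algebraically dependent. Let $\G'$ be the intersection of $\G$ with the groups $b^{-1}\G b$ for the $b$ that occur. It has finite index in $\G$.

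For $\gamma\in\G'$, Lemma~\ref{lemF} (i) applied to $b\gamma b^{-1}$ gives
$$
r_{w,b,\gamma}:=(F_w|b)|\gamma-F_w|b=\frac12\sum_{bx\in\G w}(\delta_{bx}-\delta_{b\gamma x})\,k_x .
$$
This is a rational function with simple poles. Its residue at $x\in\QQ$ comes from $k_x$ and $k_{x'}$, and equals
\begin{equation}\label{res}
\tfrac12(\delta_{bx}-\delta_{b\gamma x})\,e_w(bx).
\end{equation}
We have $y_{w,b,n}\circ\gamma-y_{w,b,n}=\partial^n(r_{w,b,\gamma}/j')\in L$. By Lemma~\ref{lemost} there are $\G'$-invariant $c_{w,b,n}\in\CC$, not all zero, such that $h=\sum c_{w,b,n}\,y_{w,b,n}$ lies in $L$. Hence
\begin{equation}\label{cob}
h\circ\gamma-h=\sum_{w,b,n}c_{w,b,n}\,\partial^n\Big(\frac{r_{w,b,\gamma}}{j'}\Big)\qquad(\gamma\in\G').
\end{equation}

Let $m$ be the largest $n$ for which some $c_{w,b,n}$ is nonzero. Since $\partial$ preserves $L_0$ and $\partial\tau=1/j'$, the right side of \eqref{cob} has a pole of order at most $m+1$ at any $x\in\QQ$. By \eqref{res}, the coefficient of $(\tau-x)^{-m-1}$ is
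\begin{equation}\label{top}
\frac{(-1)^m\,m!}{2\,(j')^{m+1}}\sum_{w,b}c_{w,b,m}\,(\delta_{bx}-\delta_{b\gamma x})\,e_w(bx).
\end{equation}

The function $\theta(x)=\sum_{w,b}c_{w,b,m}\,e_w(bx)$ from $\QQ$ to $\CC$ is constant on $\G'$-orbits. By Lemma~\ref{lemhecke} (ii) it is nonzero on some orbit $O$. The sign $\delta_x$ takes both values on $O$: the set $\G'\infty$ is dense in $\R$, so for $x\in O$ some $\gamma\in\G'$ has $\gamma^{-1}\infty$ between $x$ and $x'$. Since $\G'$ contains a nontrivial translation, each sign occurs infinitely often.

Remove from $O$ the poles of $h$, and the points $x$ with $\delta_{bx}\neq\delta_x$ for one of the $b$ that occur. This removes only finitely many points. Among those that remain we can therefore find $x$ and $\gamma x$, with $\gamma\in\G'$, such that $\delta_x=1$ and $\delta_{\gamma x}=-1$. The sum in \eqref{top} is then $2\theta(x)\neq0$, so the right side of \eqref{cob} has a pole at $x$. By Lemma~\ref{lemfield} (ii) the left side has none. This is a contradiction.
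\end{proof}

We now pass from functions to numbers. For $\tau\in\H$, $g\in\G\backslash G$ and $n\geq0$, consider the modular function
$$
f_{g,n}(z)=\partial_\tau^n\big(g'(\tau)E(z,g\tau)\big).
$$

\begin{coro}\label{corospec}
For all $\tau\in\H$ outside a countable set, the numbers $\tau$, $j(\tau)$, $j'(\tau)$, $j''(\tau)$ and
$$
f_{b,n}^{nor}(w)\qquad(w\in\W,\ b\in\B,\ n\geq0)
$$
are algebraically independent over $k_0$.
\end{coro}

\begin{proof}
By Lemma~\ref{lemF} (ii) and the chain rule,
$$
f_{b,n}(w)=(F_w|b+R)^{(n)}(\tau),\qquad R=R_{w,b\tau}|b .
$$
Whatever $\tau$ is, $R$ belongs to the countable set $\mathcal R$ of rational linear combinations of the $k_v$, $v\in\QQ$.

Fix a nonzero polynomial over $k_0$, and an element $R\in\mathcal R$ for each pair $(w,b)$ that it involves. Substitute the functions $\tau,j,j',j''$ and $(F_w|b+R)^{(n)}$ into the polynomial. The result is holomorphic on $\H$. It is not identically zero, by Theorem~\ref{main-thm} and Lemma~\ref{lemfield} (i), so it has countably many zeros. There are only countably many such choices, and we exclude all their zeros. Since $\ell(w)\in k_0$, normalizing the values makes no difference.
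\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $t=j(\tau)$ and $j'(\tau)\neq0$, then $f_t=2\pi i\,f_{1,0}/j'(\tau)$. So (1) follows from Corollary~\ref{corospec}. For real $t$, the value $f^{nor}_t(w)$ is real if and only if it equals $f^{nor}_t(-w)$. Hence (1) implies (2).

For the last assertion let $\tau$ run through the standard fundamental domain, omitting the elliptic points. We have
$$
f_t(w_i)=2\pi i\,\frac{(F_{w_i}+R_i)(\tau)}{j'(\tau)},\qquad R_i=R_{w_i,\tau}.
$$
Only finitely many tuples $(R_1,\ldots,R_r)$ occur. For each of them, substituting the right sides into $P$ gives a meromorphic function on $\H$, which is nonzero by Theorem~\ref{main-thm}. It has finitely many zeros in any compact set. For $\Im(\tau)$ large all the $R_i$ vanish, and the function is holomorphic in $q$ at $q=0$. So the zeros do not accumulate at the cusp either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
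Let $\tau$ satisfy the conclusion of Corollary~\ref{corospec}. Let $U$ be the quotient of $\M\otimes_k k[\W]$ by the span of the elements
$$
T_pf\otimes w-\sum_{h\in H_p}f\otimes hw .
$$
We must show that $f\otimes w\mapsto f^{nor}(w)$ induces an injection of the symmetric algebra of $U$ into $\C$. Let $k'$ be the algebraic closure of $k_0(\tau,j(\tau),j'(\tau),j''(\tau))$. It is enough to prove injectivity after extending scalars from $k$ to $k'$.

The function $J=j\circ g$ and its derivatives are algebraic over $\Q(j,j',j'')$. Since $j(\tau),j'(\tau),j''(\tau)$ are algebraically independent, all the numbers $J^{(i)}(\tau)$ lie in $k'$. Since $\tau$ is transcendental, its stabilizer in $G$ is trivial. Hence $J'(\tau)\neq0$, and the numbers $j(g\tau)$, $g\in\G\backslash G$, are distinct. It follows that $f_{g,n}$ is a polynomial over $k'$ in $1/(j-j(g\tau))$, of degree exactly $n+1$ and without constant term. So the $f_{g,n}$ form a basis of $\M\otimes k'$.

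The symmetry of the modular polynomial says that
$$
\prod_{h\in H_p}\big(j(hz)-j(\tau)\big)=\pm\prod_{h\in H_p}\big(j(z)-j(h\tau)\big)
$$
identically in $z$ and $\tau$. Replace $\tau$ by $g\tau$, take the logarithmic derivative in $\tau$, and differentiate $n$ more times. This gives $T_pf_{g,n}=\sum_{h\in H_p}f_{hg,n}$. By Lemma~\ref{lemhecke} (i), the space $U\otimes k'$ is therefore spanned by the elements $f_{b,n}\otimes w$ with $b\in\B$. Their images in $\C$ are algebraically independent over $k'$ by Corollary~\ref{corospec}.
\end{proof}

For the powers of $j$ we use, as in \cite{BHI}, the monotonicity of $j$ along the unit circle.

\begin{proof}[Proof of Theorem \ref{thm3}]
The function $j(e^{i\alpha})$ increases from $0$ to $1728$ on $[\pi/3,\pi/2]$. Let $\varphi$ be a real continuous function on this interval with fewer than $M$ zeros. We claim that $\int j(e^{i\alpha})^m\varphi(\alpha)\,d\alpha$ vanishes for fewer than $M$ integers $m\geq0$.

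Suppose not. Let $t_1,\ldots,t_\nu$, with $\nu<M$, be the values of $j$ at the sign changes of $\varphi$. Choose $\nu+1$ exponents for which the integral vanishes. There is a nonzero real polynomial $Q$, involving only these exponents, that vanishes at $t_1,\ldots,t_\nu$. By Descartes' rule of signs these zeros are simple and $Q$ has no other positive zero. So $Q(j(e^{i\alpha}))\varphi(\alpha)$ has constant sign and finitely many zeros, yet its integral vanishes. This proves the claim.

Put $\theta=\sum_ic_ie_{w_i}$, $K=\sum_ic_iK_{w_i}$ and $M=2\sum_is(w_i)$. The poles in \eqref{K} are distinct for distinct $x>0$, so $K\neq0$. For real $u$,
\begin{align*}
\Re(K(u))&=u\sum_{x>0>x'}\frac{\theta(x)(x+x^{-1})}{u^2+(x-x^{-1})^2},\\
\Im(K(u))&=-\sum_{x>0>x'}\frac{\theta(x)(x^2-x^{-2})}{u^2+(x-x^{-1})^2}.
\end{align*}
Each sum has at most $M$ terms. So each of these two functions either vanishes identically or has fewer than $M$ positive zeros. At least one is nonzero, and Lemma~\ref{lemarc} with the claim gives (1).

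For (2) take $\theta=e_w$. If $\Im(K)$ vanishes identically, then $e_w(x)=e_w(1/x)$ whenever $x>0>x'$. Taking such an $x$ in $\G w$, and noting that $1/x=S(-x)$, we get $w\sim-w$. Otherwise the claim applies to $\Im(K)$.
\end{proof}

We end by showing that the exceptional set in Theorem~\ref{thm1} cannot be removed.

\begin{prop}\label{sharp}
There is a $t_0$ such that every open interval in $(t_0,\infty)$ contains a number $t$ for which $f_t(w)$ is real for some $w\not\sim-w$.
\end{prop}

\begin{proof}
Let $Tz=z+1$ and $Vz=z/(z+1)$. The $\G$-orbits in $\QQ$ correspond, through positive fixed points, to the primitive cyclic words in $T$ and $V$ that contain both letters. Exchanging the two letters replaces $w$ by $1/w\sim-w$. Exchanging them and reversing the word gives the orbit of $w'$. If a word $W$ has positive fixed point $w$ and $f$ is a polynomial in $j$, then
\begin{equation}\label{word}
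I_f(W):=\sum_v\int_\rho^{\rho^2}f(z)k_v(z)\,dz
\end{equation}
is a positive integer multiple of $f(w)$, and equals $f(w)$ when $W$ is primitive. Here $v$ runs over the positive fixed points of the cyclic permutations of $W$; see \cite[Lemma 2.1]{BI} and \cite[Sections 2.4 and 3.1]{Mat1}.

Take $W_1=TV^2T^3V^4$ and $W_2=TV^2T^3V^5$, with positive fixed points $w_1$ and $w_2$. The four classes of $\pm w_1,\pm w_2$ are distinct. For nonzero integers $a,b$ let $W(a,b)$ consist of $|a|$ copies of $W_1$ followed by $|b|$ copies of $W_2$. If $a<0$ we exchange the letters in the first block, and if $b<0$ we do so in the second.

These words have bounded partial quotients, so their geodesics stay in a compact set. Let $t_0\geq1728$ bound $|j|$ on this set. For $t>t_0$ the series $f_t=-\sum_{m\geq0} j^mt^{-m-1}$ converges uniformly there and on the arc from $\rho$ to $\rho^2$. Hence \eqref{word} also applies to $f_t$.

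Each letter is nonexpanding on $(0,\infty)$ for the metric $|\log(x/y)|$, and any word containing both letters is a strict contraction. The same holds for their inverses on $(-\infty,0)$. Consider a cyclic permutation of $W(a,b)$ that starts at distance $n$ from the nearer end of its block. Its two fixed points are then exponentially close in $n$ to those of the corresponding permutation of the repeated word. Summing over the permutations gives
$$
\Im\big(I_{f_t}(W(a,b))\big)=a\,\Im(f_t(w_1))+b\,\Im(f_t(w_2))+O_t(1).
$$

We have $2i\,\Im(f_t(w))=f_t(w)-f_t(-w)$. So, by the last assertion of Theorem~\ref{thm1}, the functions $\Im(f_t(w_1))$ and $\Im(f_t(w_2))$ are linearly independent on any interval. We can therefore choose $t_1,t_2$ in the given interval, and nonzero integers $a,b$, so that the main term above is positive at $t_1$ and negative at $t_2$.

Multiply $a$ and $b$ by a large integer and let $w$ be the positive fixed point of $W(a,b)$. Then $\Im(f_t(w))$ has opposite signs at $t_1$ and $t_2$. In particular $w\not\sim-w$, and by continuity $f_t(w)$ is real for some $t$ between $t_1$ and $t_2$.
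\end{proof}

\end{document}
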